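# A short proof of the sharp blow-up profile theorem for heat equations with gradient perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boughrara showed that solutions of $u_t=\Delta u+|u|^{p-1}u+h(u,\nabla u)$ with the stable blow-up profile are sharply approximated by a solution of the unperturbed equation. In dimension one, after a dilation, the relative error is a power of the distance to the singularity. We give a short proof of this theorem, together with single-point blow-up and the final profile, and we improve the error bounds. One explicit barrier replaces the "no blow-up under a threshold" theory. One weighted supremum estimate replaces the classification of dominant Hermite modes. We also correct an exponent in the original statement and show that the correction is necessary.

## 1. Introduction

### 1.1. Setting

Let $N\ge1$ and $p>1$. We consider
$$u_t=\Delta u+|u|^{p-1}u+h(u,\nabla u),\tag{1}$$
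where $h\in C^1(\mathbb R^{1+N})$ and
$$|h(\xi,\zeta)|\le C(1+|\xi|^\gamma+|\zeta|^{\bar\gamma}),\qquad 0\le\gamma<p,\quad 0\le\bar\gamma<\tfrac{2p}{p+1}.\tag{2}$$
By translation we put the blow-up point at $x=0$ and the blow-up time at $t=0$. A *solution* is defined on some $\mathbb R^N\times[t_0,0)$, is classical for $t>t_0$, and has $u,\nabla u$ bounded on $\mathbb R^N\times[t_0,t_1]$ for every $t_1<0$. Solutions with $W^{1,\infty}$ data have these properties. Put
$$\beta=\frac1{p-1},\qquad \kappa=\beta^\beta,\qquad \nu=\beta\Big(p-\max\Big\{\gamma,\frac{p+1}2\bar\gamma\Big\}\Big)>0 .$$
The similarity variables and the explicit profile are
$$y=\frac{x}{\sqrt{|t|}},\qquad s=-\log|t|,\qquad w(y,s)=|t|^\beta u(x,t),$$
$$\varphi(y,s)=f\Big(\frac y{\sqrt s}\Big)+\frac{N\kappa}{2ps},\qquad f(z)=\kappa\Big(1+\frac{p-1}{4p}|z|^2\Big)^{-\beta}.$$
Let $\mathcal S$ be the set of all solutions of (1), for any $h$ satisfying (2), such that
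$$|w-\varphi|\le C\min\{s^{-1/2},\ s^{-7/4}(1+|y|^3)\}\quad\text{for all $y$ and all large $s$.}\tag{3}$$
Different members of $\mathcal S$ may have different perturbations $h$. Such solutions were constructed by Bricmont–Kupiainen [BK] and Merle–Zaag [MZ] for $h=0$, and by Ebde–Zaag [EZ] in general. The class studied in [Bo] is contained in $\mathcal S$ (see §5.1). We write $D_\lambda u(x,t)=\lambda^{2\beta}u(\lambda x,\lambda^2t)$.

### 1.2. Known results

For $h=0$, Fermanian Kammerer and Zaag [FZ] estimated the difference of two solutions with profile $f$. For $N=1$ they gained a power of $|t|$ by dilating one of them. Nguyen and Zaag [NZ] extended this gain to $N\ge2$ by constructing a larger family of reference solutions.

For (1), the best results known to us are those of Boughrara [Bo, Theorems 1, 2 and 2′]. Write $S=|\log|t||$ and $L=|\log|x||$. For $(N-2)p<N+2$ and $u,u_1,u_2$ in her class, they are as follows.

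**(B1)** The origin is the only blow-up point, $u_*(x)=\lim_{t\to0}u(x,t)$ exists for $x\ne0$, and for small $x$,
$$\Big|u_*(x)-\Big(\frac{8pL}{(p-1)^2|x|^2}\Big)^\beta\Big|\le C|x|^{-2\beta}L^{\beta-1/4}.$$

**(B2)** $|u_1-u_2|\le C\max\{|t|^{-\beta}S^{-1},\ |x|^{-2\beta}L^{\beta-1/4}\}$.

**(B3)** If $N=1$, there is $\lambda>0$ such that
$$|u_1-D_\lambda u_2|\le C\max\Big\{\frac{|t|^{\frac12-\beta}}{S^{3/2}},\ \frac{|t|^{\nu-\beta}e^{C\sqrt S}}{S^{2-\nu}},\ \frac{|x|^{\min(1,2\nu)-2\beta}}{L^{\min(2,\nu)-\beta}},\ \frac{|x|^{2\nu-2\beta}e^{C\sqrt L}}{L^{\min(2,\nu)-\beta}}\Big\}.$$

The sharp profile theorem is (B2)–(B3) with $u_2$ a solution of the unperturbed equation.

**A correction.** In [Bo], as here, $\nu$ is meant to be the decay rate of the perturbation in similarity variables. The value printed there is
$$\nu_{\rm pr}=\beta\big(p-\max\{\gamma,(p+1)\bar\gamma-p\}\big)\ge\nu.$$
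The discrepancy comes from the proof of [Bo, Lemma 3.4]. There the gradient term is given the rate $\frac{2p-\bar\gamma(p+1)}{p-1}$, whereas the change of variables gives half of this. With $\nu_{\rm pr}$ in place of $\nu$, (B3) is false in general (§5.3). We have therefore stated (B3) with the correct rate, and this is the version we prove.

### 1.3. The theorem

Fix a smooth function $m:\mathbb R^N\setminus\{0\}\to(0,1]$ with
$$m(x)=\frac{|x|^2}{|\log|x||}\quad\text{for }|x|\le\tfrac12,\qquad m(x)=1\quad\text{for }|x|\ge1,$$
and set $m(0)=0$. Define
$$\theta(x,t)=|t|+m(x),\qquad \ell(r)=1+|\log r| .$$

**Theorem.** *Let $u,u_1,u_2\in\mathcal S$. The following estimates hold for all $x\in\mathbb R^N$ and all $t<0$ at which the functions involved are defined.*

**(a)** *We have $|u|+\theta^{1/2}|\nabla u|\le C\theta^{-\beta}$, so the origin is the only blow-up point. The limit $u_*(x)$ exists for $x\neq0$, and*
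$$\Big|u-\kappa\Big(|t|+\frac{p-1}{8p}\,m\Big)^{-\beta}\Big|\le C\theta^{-\beta}\ell(\theta)^{-1/2}.$$

**(b)** $|u_1-u_2|\le C\theta^{-\beta}\ell(\theta)^{-1}$.

**(c)** *If $N=1$, there is $\lambda>0$ such that*
$$|u_1-D_\lambda u_2|\le C\begin{cases}\theta^{\frac12-\beta}\,\ell(\theta)^{-3/2}&\text{if }\nu>\frac12,\\[2pt] \theta^{\nu-\beta}\,\ell(\theta)^{\nu+2}&\text{if }\nu\le\frac12.\end{cases}$$

The theorem implies (B1)–(B3), as we check in §5.2, and it is stronger. The exponent $\frac14$ becomes $\frac12$ in (B1) and $1$ in (B2). The factors $e^{C\sqrt S}$ and $e^{C\sqrt L}$ in (B3) become powers of logarithms. No upper bound on $p$ is needed.

### 1.4. What is new in the proof

We keep the plan of [FZ], which [Bo] also follows: estimate the difference in a Gaussian $L^2$ space, remove the neutral mode by a dilation, and propagate the estimate outwards. The three long parts of [Bo] are replaced as follows.

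1. **The outer region.** In [Bo, §§6–8], a threshold theorem of Giga–Kohn type [GK, TZ, AZ] is proved by iterating coupled, localised Duhamel inequalities for $u$ and $\nabla u$. Further cut-off arguments around each point follow. We use only the comparison principle with one barrier, affine in $t$ (Lemmas 1 and 2). It bounds $u$ before any estimate of $\nabla u$ is needed.
2. **The $L^2$ estimate.** In [Bo, §4], an ODE dichotomy lemma is used to classify the possible dominant modes. We use a direct absorption estimate (Lemma 3).
3. **The choice of $\lambda$.** In [Bo, Appendix A], the centre manifold analysis of [FK] is extended to (1). We need a single projection of the equation, namely (17).

Several ingredients are borrowed. The Hermite decomposition goes back to [FK, HV], and the use of Mehler's formula over a time $\log s$ is due to Velázquez [V]. Supersolutions have been used before to locate blow-up sets, for instance in [FI]. For radially decreasing solutions without gradient terms, profiles of the form in (a) appear in [So, CS]. The proof of the theorem uses no result from any of these papers or from [Bo].

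### 1.5. Standard tools

Besides Hermite polynomials and Mehler's formula, we use two textbook facts (see [LSU]).

The first is the comparison principle for bounded sub- and supersolutions with bounded gradients, when the nonlinearity is locally Lipschitz. The gradient bound is not needed if the nonlinearity does not involve the gradient.

The second is the interior estimate for the heat operator on $Q_r=B_r(x)\times(t-r^2,t)$. If $v$ and $v_t-\Delta v$ are bounded in $Q_r$, then $v$ is uniformly continuous in $Q_{r/2}$, and
$$\sup_{Q_{r/2}}|\nabla v|\le C_N\Big(r^{-1}\sup_{Q_r}|v|+r\sup_{Q_r}|v_t-\Delta v|\Big).\tag{4}$$

## 2. The barrier

Direct computation gives, for $x\ne0$,
$$m\,\ell(m)\asymp\min\{|x|^2,1\},\qquad \frac{|\nabla m|^2}{m}+|\Delta m|\le\frac C{\ell(m)}\le C.\tag{5}$$
In particular, $\sqrt m$ is Lipschitz. Since $\beta+1-\nu=\max\{\beta\gamma,(\beta+\frac12)\bar\gamma\}\ge0$, condition (2) gives, for $r>0$ in a bounded range,
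$$|\xi|\le Mr^{-\beta},\ \ |\zeta|\le Gr^{-\beta-\frac12}\quad\Longrightarrow\quad |h(\xi,\zeta)|\le C(1+M^\gamma+G^{\bar\gamma})\,r^{\nu-\beta-1}.\tag{6}$$

A *weight* is a function $\psi(r)=r^a\ell(r)^b$ with $a,b\in\mathbb R$. A weight takes comparable values at comparable arguments. For $0<\delta<\min\{1,|t_0|\}$, define
$$\Omega_\delta=\{-\delta m(x)<t<0\},\qquad \Gamma_\delta=\{t=-\delta m(x),\ x\ne0\},$$
and
$$\Phi(x,t)=\psi(m)\Big(2+\frac{t}{\delta m}\Big).$$
In $\Omega_\delta$ we have $|t|/\delta\le m$, so $|\partial_m^j\Phi|\le C\psi(m)m^{-j}$ for $j=1,2$. By (5), it follows that in $\Omega_\delta$
$$\psi(m)\le\Phi\le2\psi(m),\qquad \Phi_t=\frac1\delta\,\frac{\psi(m)}m,\qquad \frac{|\nabla\Phi|}{\sqrt m}+|\Delta\Phi|\le C\,\frac{\psi(m)}m,\tag{7}$$
with $C$ **independent of $\delta$**. Thus $\Phi_t$ dominates when $\delta$ is small.

We always apply the comparison principle in $\Omega_\delta\cap\{t\le t_1\}$, with $t_1<0$ arbitrary. There $m\ge|t_1|/\delta$, so all functions and coefficients are bounded, and the parabolic boundary lies in $\Gamma_\delta$.

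**Lemma 1.** *If $u\in\mathcal S$, then*
$$|u|\le C\theta^{-\beta},\qquad|\nabla u|\le C\theta^{-\beta-1/2},\qquad |h(u,\nabla u)|\le C\theta^{\nu-\beta-1}.$$

*Proof.* Take $\psi(r)=r^{-\beta}$ and $U=M\Phi$ with $M\ge1$. Since $\gamma,\bar\gamma<p$ and $p\beta=\beta+1$, (6) and (7) give, in $\Omega_\delta$,
$$|\Delta U|+U^p+|h(\pm U,\pm\nabla U)|\le C_0M^pm^{-\beta-1},\qquad U_t=\delta^{-1}Mm^{-\beta-1},$$
where $C_0$ is independent of $M$ and $\delta$. For $\delta\le1/C_0$, choose $M=(C_0\delta)^{-\beta}$, so that $C_0M^p=M/\delta$. Then $U$ is a supersolution of (1) and $-U$ is a subsolution. Moreover $U=C_0^{-\beta}|t|^{-\beta}$ on $\Gamma_\delta$.

On $\Gamma_\delta$ we have $s\ge|\log\delta|$ and, by (5),
$$\frac{|y|^2}s=\frac{|x|^2}{\delta m\,|\log(\delta m)|}\ge\frac{|x|^2}{\delta\ell(\delta)\,m\ell(m)}\ge\frac c{\delta\ell(\delta)}.$$
Since $f$ vanishes at infinity, (3) shows that $\sup_{\Gamma_\delta}|w|\to0$ as $\delta\to0$. Fix $\delta$ so small that this supremum is at most $C_0^{-\beta}$. By comparison, $|u|\le U\le C\theta^{-\beta}$ in $\Omega_\delta$. Outside $\Omega_\delta$ we have $\theta\asymp|t|$, and $|u|\le C|t|^{-\beta}$ by (3). This proves the first bound.

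For $t_1<0$, let $G=\sup_{t\le t_1}\theta^{\beta+1/2}|\nabla u|$, which is finite. At a point $(x,t)$ with $t_0/2\le t\le t_1$, apply (4) with $r=\eta\,\theta(x,t)^{1/2}$ and $0<\eta\le\eta_0$. If $\eta_0$ is a small fixed constant, then $Q_r$ lies in $\{t>t_0\}$. Also $\theta\asymp\theta(x,t)$ on $Q_r$, because $\sqrt m$ is Lipschitz. Hence, by (6),
$$\theta^{\beta+1/2}|\nabla u|\le C\big(\eta^{-1}+\eta(1+G)^{\bar\gamma}\big)\quad\text{at }(x,t).$$
For $t\le t_0/2$ the left side is bounded. The choice $\eta=\eta_0(1+G)^{-\bar\gamma/2}$ therefore gives $G\le C(1+G)^{\bar\gamma/2}$. As $\bar\gamma<2$, this bounds $G$ independently of $t_1$. The third bound now follows from (6). ∎

The same barrier extends estimates from the region $|y|\le K\sqrt s$ to the whole space.

**Lemma 2.** *Let $\psi$ be a weight. Let $d$ be bounded on $\mathbb R^N\times[t_0,t_1]$ for each $t_1<0$. Assume that:*

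1. *for $x\neq0$ and $t>t_0$, $d$ is $C^{2,1}$ and $|d_t-\Delta d|\le C\theta^{-1}\big(|d|+\psi(\theta)\big)$;*
2. *for each $K$, we have $|d|\le C_K\psi(|t|)$ when $|y|\le K\sqrt s$ and $s$ is large.*

*Then $|d|\le C\psi(\theta)$ everywhere.*

*Proof.* In $\Omega_\delta$ we have $m\le\theta\le2m$. So $\pm d$ are subsolutions there of
$$v_t=\Delta v+Am^{-1}\big(|v|+\psi(m)\big),$$
with $A$ independent of $\delta$. Fix $\delta$ with $\delta^{-1}\ge C+3A$, where $C$ is the constant in (7). Then $M\Phi$ is a supersolution for every $M\ge1$.

Outside $\Omega_\delta$ we have $m\le|t|/\delta$ and $\theta\asymp|t|$. The function $r\ell(r)$ increases on $(0,1]$. So for small $|t|$, (5) gives $|x|^2\le Cm\ell(m)\le K^2|t|s$ there, with $K=K(\delta)$. Thus $|d|\le C\psi(\theta)$ outside $\Omega_\delta$: by assumption 2 for small $|t|$, and by boundedness for the other $t$.

In particular, $|d|\le M\Phi$ on $\Gamma_\delta$ for some $M\ge1$. By comparison, $|d|\le M\Phi\le C\psi(\theta)$ in $\Omega_\delta$. ∎

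## 3. The difference of two solutions

### 3.1. The linear equation

Let $\|\cdot\|$ be the norm of $L^2_\rho=L^2(\rho\,dy)$, where $\rho=(4\pi)^{-N/2}e^{-|y|^2/4}$. The operator $\mathcal L=\Delta-\frac y2\cdot\nabla+1$ is self-adjoint, with eigenvalues $1-\frac n2$ for $n\ge0$. Let $P_n$ be the spectral projections. The range of $P_n$ is spanned by the products of Hermite polynomials of total degree $n$.

Put $H=|y|^2-2N\in\operatorname{Ran}P_2$. In one variable, the monic Hermite polynomials satisfy $yH_n=H_{n+1}+2nH_{n-1}$. Hence
$$(y^2-2)H_n=H_{n+2}+4nH_n+4n(n-1)H_{n-2}.$$
Summing over the coordinates, we find that multiplication by $H$ satisfies
$$P_nHP_n=4nP_n,\qquad P_nHP_k=0\quad\text{unless }k\in\{n,n\pm2\}.\tag{8}$$

Write $R=O_*(s^{-a})$ if $|R|\le Cs^{-a}(1+|y|)^j$ for some $C$ and $j$. In that case $\|P_n(R\phi)\|+\|RP_n\phi\|\le C_ns^{-a}\|\phi\|$ for all $\phi\in L^2_\rho$.

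For $u\in\mathcal S$, Lemma 1 gives $|t|^{\beta+1}|h(u,\nabla u)|\le C|t|^\nu$. Together with (3) and the Taylor expansion of $f$, this yields
$$w_s=\mathcal Lw-p\beta w+|w|^{p-1}w+O(e^{-\nu s}),\qquad w=\kappa-\frac{\kappa H}{4ps}+O_*(s^{-7/4}).\tag{9}$$
Now let $u_1,u_2\in\mathcal S$ and $g=w_1-w_2$. Then
$$g_s=\mathcal Lg+Vg+E,\qquad |E|\le Ce^{-\nu s},\tag{10}$$
where $V=p\int_0^1|\alpha w_1+(1-\alpha)w_2|^{p-1}d\alpha-p\beta$ is bounded. Since $\kappa^{p-1}=\beta$, the bound $|w_i|\le\kappa+Cs^{-1/2}$ and a Taylor expansion at $\kappa$ give
$$V\le Cs^{-1/2},\qquad V=-\frac H{4s}+O_*(s^{-7/4}).\tag{11}$$

### 3.2. Decay in $L^2_\rho$

Define
$$\omega(s)=s^{-3}e^{-s/2}\quad\text{if }\nu>\tfrac12,\qquad\qquad \omega(s)=se^{-\nu s}\quad\text{if }\nu\le\tfrac12 .$$

**Lemma 3.** *As $s\to\infty$, $s^2g(s)$ converges in $L^2_\rho$ to some $\Lambda(u_1,u_2)\in\operatorname{Ran}P_2$. If $\Lambda(u_1,u_2)=0$, then $\|g(s)\|=O(\omega(s))$.*

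*Proof.* We may replace $\nu$ by $\min\{\nu,\frac23\}$, since this preserves (10) and $\omega$. We work on $[s_1,\infty)$ with $s_1$ large. Constants $C$ are independent of $s_1$, while constants $C_1$ may depend on it. Neither depends on the quantities $M,W,\eta$ introduced below.

*Step 1: the mode equations.* Put
$$g_n=P_ng,\qquad g_-=\sum_{n\ge4}g_n,\qquad J=\|g_0\|+\|g_1\|+\|g_-\|.$$
Projecting (10) and using (8) and (11), we obtain
$$\big\|g_n'-(1-\tfrac n2)g_n\big\|\le C\big(s^{-1}\|g\|+e^{-\nu s}\big),\qquad n=0,1,\tag{12}$$
$$\big\|g_n'+(\tfrac n2-1+\tfrac ns)g_n\big\|\le C\big(s^{-1}J+s^{-7/4}\|g\|+e^{-\nu s}\big),\qquad n=2,3.\tag{13}$$
By (8), the modes $2$ and $3$ do not interact at order $1/s$. Next, the scalar product of (10) with $g_-$ gives
$$\tfrac12\big(\|g_-\|^2\big)'\le(-1+Cs^{-1/2})\|g_-\|^2+\big(\|V(g-g_-)\|+\|E\|\big)\|g_-\|.$$
Hence, almost everywhere,
$$\|g_-\|'\le-\tfrac34\|g_-\|+C\big(s^{-1}\|g\|+e^{-\nu s}\big).\tag{14}$$

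*Step 2: a weighted estimate.* Suppose that $\|g\|\le MW$ on $[s_1,\infty)$, where $M$ is a constant and $W>0$ satisfies $-\frac35\le W'/W\le0$. Then $F=MW/s+e^{-\nu s}$ is nonincreasing, and $e^{2s/3}F$ is nondecreasing.

Integrate (12) from $+\infty$, which is allowed because $g$ is bounded, and integrate (14) from $s_1$. This gives
$$J(s)\le C\int_s^\infty e^{-\frac{\sigma-s}2}F(\sigma)\,d\sigma+C\int_{s_1}^se^{-\frac34(s-\sigma)}F(\sigma)\,d\sigma+C_1e^{-\frac34s}.$$
Both integrals are at most $CF(s)$. Insert the resulting bound in (13), whose integrating factors are $I_2=s^2$ and $I_3=s^3e^{s/2}$. We obtain, for $n=2,3$,
$$J\le \frac{CMW}s+C_1e^{-\nu s},\qquad \|(I_ng_n)'\|\le I_n\big(CMs^{-7/4}W+C_1e^{-\nu s}\big).\tag{15}$$

*Step 3: the limit.* By (3), Step 2 applies with $W=s^{-7/4}$. Then (15) gives $J=O(s^{-11/4})$ and $\|g_3\|=O(s^{-7/2})$. It also gives $\|(s^2g_2)'\|=O(s^{-3/2})$, which is integrable. This proves the first assertion.

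*Step 4: the case $\Lambda=0$.* For $\eta>0$, take
$$W=\omega+\eta s^{-2},\qquad M=\sup_{s\ge s_1}\frac{\|g(s)\|}{W(s)}.$$
By Step 3, $M$ is finite. For $s_1$ large, independently of $\eta$, the function $I_2W$ is nonincreasing and $I_3W$ is nondecreasing. In particular, Step 2 applies.

Integrate (15) from $+\infty$ for $n=2$, using $\Lambda=0$, and from $s_1$ for $n=3$. The two monotonicity properties give
$$\|g_2\|\le CMs_1^{-3/4}W+C_1e^{-\nu s},$$
$$\|g_3\|\le CMs_1^{-3/4}W+\frac{C_1}{I_3(s)}\Big(1+\int_{s_1}^s\sigma^3e^{(\frac12-\nu)\sigma}d\sigma\Big).$$
The last integral is bounded if $\nu>\frac12$, and is at most $s^4e^{(\frac12-\nu)s}$ otherwise. So the last term in each line is at most $C_1\omega$.

Adding the bound for $J$ and dividing by $W\ge\omega$, we find
$$M\le Cs_1^{-3/4}M+C_1 .$$
Fix $s_1$ with $Cs_1^{-3/4}\le\frac12$. Then $\|g\|\le2C_1(\omega+\eta s^{-2})$ for every $\eta>0$. Let $\eta\to0$. ∎

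### 3.3. From $L^2_\rho$ to pointwise bounds

**Lemma 4.** *Suppose that $\|g(s)\|+e^{-\nu s}=O(s^ke^{-\mu s})$, where $\mu\ge0$ and $k\in\mathbb R$. Then*
$$|u_1-u_2|\le C\theta^{\mu-\beta}\ell(\theta)^{k+\mu+1}.$$

*Proof.* Let $s$ be large and put $s'=s-\log s$. On $[s',s]$ we have $V\le Cs^{-1/2}$, and $(s-s')s^{-1/2}$ is bounded. The maximum principle for (10) therefore gives
$$|g(\cdot,s)|\le Ce^{(\log s)\mathcal L}|g(\cdot,s')|+Cse^{-\nu s'}.$$
With $z=y/\sqrt s$, Mehler's formula for the kernel of this semigroup reads
$$e^{(\log s)\mathcal L}(y,\xi)=\frac{s}{(4\pi(1-1/s))^{N/2}}\exp\Big(-\frac{|\xi-z|^2}{4(1-1/s)}\Big)\le Cs\,e^{\xi\cdot z/2}\rho(\xi).$$
By the Cauchy–Schwarz inequality, for $|z|\le K$,
$$|g(y,s)|\le C_Ks\big(\|g(s')\|+e^{-\nu s'}\big)\le C_Ks^{k+\mu+1}e^{-\mu s}.$$
This is assumption 2 of Lemma 2 for $d=u_1-u_2$ and $\psi(r)=r^{\mu-\beta}\ell(r)^{k+\mu+1}$.

By Lemma 1, $|d_t-\Delta d|\le C\theta^{-1}(|d|+\theta^{\nu-\beta})$. Also $\theta^{\nu-\beta}\le C\psi(\theta)$, because $e^{-\nu s}=O(s^ke^{-\mu s})$. So assumption 1 holds too, and Lemma 2 applies. ∎

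## 4. Proof of the theorem

**(a)** The bounds on $u$ and $\nabla u$ are in Lemma 1. That lemma also shows that $u_t-\Delta u$ is bounded near $(x,0)$ when $x\neq0$. So $u$ is uniformly continuous there, and $u_*(x)$ exists.

Let $Z=\kappa(|t|+\frac{p-1}{8p}m)^{-\beta}$. Then $Z_t=Z^p$ and $Z\le C\theta^{-\beta}$. By (5), $|\Delta Z|\le C\theta^{-\beta-1}/\ell(\theta)$ for $x\ne0$. Together with Lemma 1, this shows that $d=u-Z$ satisfies assumption 1 of Lemma 2 with $\psi(r)=r^{-\beta}\ell(r)^{-1/2}$.

For $0<|y|\le K\sqrt s$ and large $s$,
$$\frac{m}{2|t|}=\frac{|y|^2}{s-\log|y|^2}=\frac{|y|^2}s+O\Big(\frac{\log s}s\Big).$$
Hence $|t|^\beta Z=f(y/\sqrt s)+O(s^{-1}\log s)$ for $|y|\le K\sqrt s$, and assumption 2 follows from (3). Lemma 2 gives the stated estimate.

**(b)** By Lemma 3, $\|g\|=O(s^{-2})$. Apply Lemma 4 with $(k,\mu)=(-2,0)$.

**(c)** The function $D_\lambda u_2$ solves (1) with a rescaled perturbation, which satisfies (2) with the same exponents. Its similarity form is $w_2(y,s-2\log\lambda)$. Since
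$$|\partial_s\varphi|\le C\min\{s^{-1},\ s^{-2}(1+|y|^2)\},\tag{16}$$
it satisfies (3). Thus $D_\lambda u_2\in\mathcal S$.

For bounded $w$, Taylor's formula gives
$$-p\beta w+|w|^{p-1}w=-\kappa+\frac p{2\kappa}(w-\kappa)^2+O(|w-\kappa|^3).$$
Apply $P_2$ to the equation in (9). We have $P_2\mathcal L=0$, and $P_2(H^2)=8H$ by (8). Therefore
$$(P_2w_2)'=\frac p{2\kappa}\Big(\frac{\kappa}{4ps}\Big)^2P_2(H^2)+o(s^{-2})=\frac{\kappa}{4ps^2}H+o(s^{-2}).\tag{17}$$
Integrating from $s-2\log\lambda$ to $s$, multiplying by $s^2$ and letting $s\to\infty$, we get
$$\Lambda(u_1,D_\lambda u_2)=\Lambda(u_1,u_2)+\frac{\kappa\log\lambda}{2p}\,H .$$
If $N=1$, then $\operatorname{Ran}P_2=\mathbb RH$, so the right side vanishes for exactly one $\lambda>0$. For this $\lambda$, apply Lemma 3 to the pair $u_1,D_\lambda u_2$. Then apply Lemma 4 with $(k,\mu)=(-3,\frac12)$ if $\nu>\frac12$, and with $(k,\mu)=(1,\nu)$ otherwise. ∎

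The proof of (c) works in any dimension when $\Lambda(u_1,u_2)\in\mathbb RH$, for example when both solutions are radial.

## 5. Relation to the statements in [Bo]

The proof of the theorem is complete. This section translates it into the form used in [Bo] and justifies the correction of the exponent.

### 5.1. The class of solutions

Let $q=w-\varphi$. Let $\chi$ be a cut-off equal to $1$ for $|y|\le K_0\sqrt s$ and to $0$ for $|y|\ge2K_0\sqrt s$. The class of [Bo] is defined by the bounds
$$\|P_0(\chi q)\|+\|P_1(\chi q)\|\le Cs^{-2},\qquad \|P_2(\chi q)\|\le Cs^{-2}\log s,$$
$$|(1-P_0-P_1-P_2)(\chi q)|\le Cs^{-2}(1+|y|^3),\qquad |(1-\chi)q|\le Cs^{-1/2}.$$
Let $e=s^{-2}(1+|y|^2)\log s$. On the support of $\chi$, both $e$ and $s^{-2}(1+|y|^3)$ are $O(s^{-1/2})$. On the support of $1-\chi$, both $e$ and $s^{-1/2}$ are $O(s^{-2}|y|^3)$. So these bounds are equivalent to
$$|q|\le Cs^{-1/2},\qquad |q-Q(s)|\le Cs^{-2}(1+|y|^3)$$
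for some $Q(s)\in\operatorname{Ran}P_2$ with $\|Q(s)\|\le Cs^{-2}\log s$.

This implies (3). By (16), it is also preserved by $D_\lambda$, which is the invariance assertion in [Bo, Theorem 2′].

### 5.2. The theorem implies (B1)–(B3)

Let $\psi(r)=r^a\ell(r)^b$. Since $\theta\asymp\max\{|t|,m\}$, for $0<|x|,|t|\le\frac12$ we have
$$\psi(m)\asymp|x|^{2a}L^{b-a},\qquad \psi(\theta)\le C\max\{|t|^aS^b,\ |x|^{2a}L^{b-a}\}.\tag{18}$$
Letting $t\to0$ in (a) gives (B1) with $L^{\beta-1/2}$ in place of $L^{\beta-1/4}$. The bound in (b) is everywhere at most $C|t|^{-\beta}/S$, which gives (B2).

For (B3), first let $|x|,|t|\le\frac12$. If $\nu>\frac12$, then (c) and (18) give
$$|u_1-D_\lambda u_2|\le C\max\{|t|^{\frac12-\beta}S^{-3/2},\ |x|^{1-2\beta}L^{\beta-2}\}.\tag{19}$$
This is controlled by the first and third entries of (B3). If $\nu\le\frac12$, the bound from (c) and (18) is controlled by the second and fourth entries, since the exponentials absorb all powers of $S$ and $L$.

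Elsewhere the left side of (B3) is bounded, and the right side is bounded below by a positive constant. To see the latter, use the first entry if $|t|\ge\frac12$ or $\beta>\frac12$. In the remaining cases, use the second entry if $\beta\ge\nu$ and the fourth if $\beta<\nu$.

### 5.3. The exponent $\nu$ cannot be improved

**Proposition.** *Let $N=1$, $1<\bar\gamma<\frac{2p}{p+1}$ and $\gamma<\frac{p+1}2\bar\gamma$, so that $\nu=\beta+1-(\beta+\frac12)\bar\gamma<\frac12$. Let $u_1,u_2\in\mathcal S$ have the perturbations $h_1(\xi,\zeta)=|\zeta|^{\bar\gamma}$ and $h_2=0$. Then there is no $\nu'>\nu$ such that $g=O(e^{-\nu's})$ uniformly for $1\le y\le4$.*

*Proof.* Suppose there is such a $\nu'$. Here (10) holds with $E=e^{-\nu s}|\partial_yw_1|^{\bar\gamma}\ge0$. Take $0\le\phi\in C_c^\infty((1,4)\times(-1,2))$ with $\phi=1$ on $[2,3]\times[0,1]$. Test (10) against $\phi(y,\sigma-s)$ and move all derivatives of $g$ onto $\phi$. This gives
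$$\int_s^{s+1}e^{-\nu\sigma}\int_2^3|\partial_yw_1|^{\bar\gamma}\,dy\,d\sigma\le Ce^{-\nu's}.$$
By (9), $w_1(2,\sigma)-w_1(3,\sigma)\sim\frac{5\kappa}{4p\sigma}$. By Jensen's inequality, the left side is therefore at least $cs^{-\bar\gamma}e^{-\nu s}$. This is a contradiction for large $s$. ∎

Such solutions exist in the class of [Bo], by [EZ] and [MZ], and the proposition applies to $u_1,D_\lambda u_2$ for every $\lambda$. But (B3) with $\nu_{\rm pr}$ would give $g=O(e^{-\nu's})$ on $[1,4]$ for every $\nu'<\min\{\frac12,\nu_{\rm pr}\}$, and this minimum exceeds $\nu$. For example, $p=3$ and $h=|u_x|^{5/4}$ give $\nu=\frac14$ and $\nu_{\rm pr}=\frac12$.

The corrected form of (B3) holds for all parameters. The printed form stands as follows.

- If $\gamma\ge\frac{p+1}2\bar\gamma$, then $\nu_{\rm pr}=\nu$, and the two forms coincide.
- If $\gamma<\frac{p+1}2\bar\gamma$ and $\bar\gamma<1$, then $\nu>\frac12$, and the printed form follows from (19) as in §5.2.
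- If $\gamma<\frac{p+1}2\bar\gamma$ and $\bar\gamma>1$, the printed form is false.
- If $\gamma<\frac{p+1}2$ and $\bar\gamma=1$, then $\nu=\frac12$. The two forms have the same leading powers and differ in the slowly varying factors. Here we prove only the corrected form. The derivation of the printed one relies on the miscomputed rate.
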